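\documentclass[a4paper,oneside,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{coro}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lem}[defi]{Lemma}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\IA}{\mathrm{IA}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\renewcommand*\labelenumi{(\theenumi)}

\title{Roots, equations and orbits in automorphism groups of special groups and of linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

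\begin{document}
\maketitle

\begin{abstract}
Guerch proved that roots are unique in the level $3$ congruence subgroup $\IA_N(\ZZ/3\ZZ)$ of $\Out(F_N)$. We show that this is one case of an identity theorem which holds for all equations. An equation with coefficients in $\Out(F_N)$ which is satisfied by infinitely many powers of a tuple of elements of $\IA_N(\ZZ/3\ZZ)$ is satisfied by all its powers. On a finitely generated subgroup of $\IA_N(\ZZ/3\ZZ)$, an equation holds everywhere or almost nowhere. We prove this for the congruence subgroups of level at least $3$ of the outer automorphism group of any right-angled Artin group. We also prove it for a finite index subgroup of $\Out(G)$ when $G$ is virtually compact special, and of $\Aut(G)$ when $G$ is a finitely generated linear group in characteristic zero. In particular, all these groups virtually have unique roots. Finally, we obtain a Skolem--Mahler--Lech theorem for the return times of an automorphic orbit to a virtual retract.
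\end{abstract}

\section{Introduction}

Let $N\geq 2$, let $F_N$ be the free group of rank $N$, and let $\IA_N(\ZZ/3\ZZ)$ be the group of outer automorphisms of $F_N$ which act trivially on $H_1(F_N,\ZZ/3\ZZ)$. Several theorems say that, in this group, a property of a power of an element already holds for the element, or that a property of a finite index subgroup of $H$ already holds for $H$. Handel and Mosher proved that periodic conjugacy classes are fixed~\cite[Theorem~II.4.1]{HM} and that virtually abelian subgroups are abelian~\cite{HMab}. Answering one of their questions, Guerch~\cite{Gue} proved that $\IA_N(\ZZ/3\ZZ)$ is an \emph{$R$-group}: if $\phi^k=\psi^k$ with $k\geq 1$, then $\phi=\psi$.

Each of these theorems has its own proof, based on train tracks or on relative free factor graphs. One would like to know which other statements of this kind are true, and whether they survive for groups where such tools are missing. We show that they hold for \emph{every} equation, and for a much larger class of automorphism groups.

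An \emph{equation} over a group $\Lambda$ is an element $w$ of $\Lambda\ast F(x_1,\ldots,x_n)$. It defines a map $w\colon\Lambda^n\to\Lambda$. If $H$ is a finitely generated group with profinite completion $\widehat H$, a subset of $H^n$ is \emph{negligible} if its closure in $\widehat H^n$ has Haar measure zero. All right-angled Artin groups are finitely generated.

\begin{theo}\label{Theo intro}
Let $\Lambda$ be one of the following groups:
\begin{enumerate}
\item $\Out(A)$, where $A$ is a right-angled Artin group;
\item $\Out(G)$, where $G$ is virtually compact special;
\item $\Aut(G)$, where $G$ is a finitely generated linear group over a field of characteristic zero.
\end{enumerate}
There exists a normal subgroup $\Gamma$ of finite index in $\Lambda$ such that the following hold for every equation $w$ over $\Lambda$.

\medskip
\noindent{$(a)$} For all $\phi_1,\ldots,\phi_n\in\Gamma$, the set $\{k\in\ZZ\mid w(\phi_1^k,\ldots,\phi_n^k)=1\}$ is finite or equal to $\ZZ$.

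\medskip
\noindent{$(b)$} For every finitely generated subgroup $H$ of $\Gamma$, the set $\{h\in H^n\mid w(h)=1\}$ is negligible or equal to $H^n$.

\medskip
\noindent In case~$(1)$, one can take for $\Gamma$ the kernel of the action on $H_1(A,\ZZ/m\ZZ)$, for any $m\geq 3$.
\end{theo}

Case~$(1)$ includes $\Gamma=\IA_N(\ZZ/3\ZZ)$. In case~$(3)$, no negative curvature is assumed, and $G$ need not be finitely presented.

\begin{coro}\label{Coro roots}
Let $\Gamma\subseteq\Lambda$ be as in Theorem~\ref{Theo intro}.
\begin{enumerate}
\item The group $\Gamma$ is an $R$-group.
\item For every $\phi\in\Gamma$ and every $k\neq0$, the elements $\phi$ and $\phi^k$ have the same centralizer in $\Lambda$.
\item A subgroup of $\Gamma$ satisfies the same laws as each of its finite index subgroups. In particular, if it is virtually abelian, virtually nilpotent or virtually solvable, then it is abelian, nilpotent or solvable, respectively.
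\end{enumerate}
\end{coro}

For $\IA_N(\ZZ/3\ZZ)$, this recovers~\cite[Theorem~1.1]{Gue} and the fact, proved in~\cite{HMab}, that virtually abelian subgroups are abelian. Our proof uses neither result. For the other groups, the closest earlier results concern torsion, that is, the equation $x=1$ in Assertion~$(a)$. Bass and Lubotzky~\cite{BL} proved virtual torsion-freeness for automorphism groups by letting them act on schemes of representations. Toinet~\cite{Toi} proved that the level $p$ subgroup of $\Out(A)$ is residually a finite $p$-group. Fioravanti~\cite{Fio} proved that $\Out(G)$ has finite virtual cohomological dimension when $G$ is virtually compact special, and we use his theorem in case~$(2)$.

Assertion~$(b)$ gives the following analogue of the probabilistic Tits alternative for linear groups, due to Larsen and Shalev~\cite{LS}.

\begin{coro}\label{Coro random}
Let $H$ be a finitely generated nonabelian subgroup of $\IA_N(\ZZ/3\ZZ)$ and let $n\geq1$. Almost every $n$-tuple of elements of $\widehat H$ is a basis of an abstract free group.
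\end{coro}

The same method applies to orbits in $G$. A subgroup $K$ of $G$ is a \emph{virtual retract} if it is a retract of a finite index subgroup of $G$. Examples are the finitely generated subgroups of free groups~\cite{Hal} and the quasiconvex subgroups of hyperbolic virtually compact special groups~\cite{HW}.

\begin{theo}\label{Theo orbits intro}
Let $G$ be a finitely generated linear group over a field of characteristic zero and let $K$ be a virtual retract of $G$. There exists $d\geq1$ such that, for all $\Phi\in\Aut(G)$ and $g\in G$, the set
$$\{k\in\ZZ\mid\Phi^k(g)\in K\}$$
is the union of a finite set and of some residue classes modulo $d$.

If $G=F_N$, the same conclusion holds for the set of $k\in\ZZ$ such that $\Phi^k(g)$ is conjugate into $K$.
\end{theo}

These results stop short of a structure theory for centralizers, for which we refer to~\cite{Gue} and to the work of Andrew, Guerch, Horbez and Wade~\cite{AGHW} in the case of $\Out(F_N)$. In particular, we do not recover Guerch's theorem that the normalizer in $\IA_N(\ZZ/3\ZZ)$ of an abelian subgroup is its centralizer. That statement is false in our generality, since every finite index subgroup of $\Out(\ZZ^3)=\GL_3(\ZZ)$ contains a nonabelian nilpotent group. We also give no bound on the finite sets which appear in Theorems~\ref{Theo intro} and~\ref{Theo orbits intro}.

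Here is an outline of the proof. We use the $p$-adic method of Skolem, in which the powers of a transformation are interpolated by an analytic flow. This method was extended to automorphisms of algebraic varieties by Bell~\cite{Bel} and Poonen~\cite{Poo}, and applied to group actions by Cantat and Xie~\cite{CX}. Let $p$ be an odd prime. Call a group \emph{$p$-neat} if it acts faithfully on a complete torsion-free $\ZZ_p$-module, possibly of infinite rank, and acts trivially modulo $p$. This notion is a variant of the $p$-valued groups of Lazard~\cite{Laz}. In such a group, every equation is analytic along flows.

The main point is that, unlike linearity, this property passes to congruence subgroups of automorphism groups. If $G$ is $p$-neat, we consider the $\ZZ_p$-algebra $R$ generated by the elements $(g-1)/p$ of $\QQ_p[G]$. An automorphism of $G$ which acts trivially on $H_1(G,\ZZ/p\ZZ)$ acts trivially on $R/pR$. For outer automorphisms, we replace $R$ by its module of traces. The action on traces is faithful for a right-angled Artin group, because each of its representations is joined to the trivial one by a rational curve.

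Section~\ref{Section preliminaries} contains the definitions and the results that we quote. In Section~\ref{Section equations}, we study equations in neat groups. Sections~\ref{Section Aut} and~\ref{Section Out} treat automorphism groups and outer automorphism groups, and the proofs of Theorem~\ref{Theo intro} and its corollaries are completed in Section~\ref{Section Out}. Theorem~\ref{Theo orbits intro} is proved in Section~\ref{Section orbits}.

\section{Preliminaries}\label{Section preliminaries}

Throughout, $p$ is a prime. We set $q=p$ if $p$ is odd and $q=4$ if $p=2$. Every integer $m\geq3$ is divisible by such a number $q$.

\subsection{Lattices and analytic paths}

A \emph{lattice} is a torsion-free $\ZZ_p$-module which is separated and complete for the $p$-adic topology. Its rank may be infinite. Products of lattices are lattices, and so is the $p$-adic completion of a torsion-free $\ZZ_p$-module. If $M$ is a lattice and $L$ is any $\ZZ_p$-module, then $\mathrm{Hom}_{\ZZ_p}(L,M)$ is a lattice. In particular, $\End(M)$ is a lattice. Linear maps between lattices are continuous.

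Lifting a basis of $M/pM$ identifies $M$ with the completion of a free $\ZZ_p$-module. Hence the linear forms $M\to\ZZ_p$ separate the points of $M$.

An endomorphism $u$ of $M$ is \emph{trivial modulo $q$} if it induces the identity of $M/qM$. As $M$ is torsion-free, this means that $u\in1+q\End(M)$.

An \emph{analytic path} in $M$ is a map $f\colon\ZZ_p\to M$ of the form $f(t)=\sum_{j\geq0}a_jt^j$, where $a_j\in M$ and $a_j\to0$. The image of an analytic path under an affine map of lattices is analytic. A product of analytic paths in $\End(M)$ is analytic. The next two lemmas are the classical ingredients of Skolem's method.

\begin{lem}\label{Lem Strassmann}
An analytic path which is not identically zero has finitely many zeros.
\end{lem}

\begin{proof}
Compose the path with a linear form which does not vanish on its image. We are reduced to the case $M=\Z Z_p$, which is Strassmann's theorem (see~\cite[Chapter~4]{Cas}).
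\end{proof}

\begin{lem}\label{Lem flow}
Let $u\in\GL(M)$ be trivial modulo $q$. The map $k\mapsto u^k$ from $\ZZ$ to $\End(M)$ extends to an analytic path $t\mapsto u^t$.
\end{lem}

\begin{proof}
Write $u=1+qv$ and set
$$u^t=\sum_{j\geq0}\frac{q^j}{j!}\,t(t-1)\cdots(t-j+1)\,v^j.$$
The $p$-adic valuation of $j!$ is at most $j/(p-1)$, while that of $q$ is greater than $1/(p-1)$. Thus $q^j/j!$ lies in $\ZZ_p$ and tends to $0$, so the path is analytic. It takes the value $u^k$ at every $k\in\NN$. As $\NN$ is dense in $\ZZ_p$, we have $u^{s+t}=u^su^t$ for all $s,t\in\ZZ_p$. This gives the right values at negative integers.
\end{proof}

\subsection{Neat groups}

\begin{defi}[Neat group]
A group is \emph{$q$-neat} if it has a faithful linear action on a lattice for which every element is trivial modulo $q$.
\end{defi}

The name is borrowed from Borel's neat arithmetic groups. Subgroups and arbitrary direct products of $q$-neat groups are $q$-neat.

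\begin{lem}\label{Lem induction}
Let $\Gamma$ be a normal $q$-neat subgroup of a group $\Lambda$. Then $\Lambda$ acts faithfully on a lattice in such a way that $\Gamma$ acts trivially modulo $q$.
\end{lem}

\begin{proof}
Let $M\neq0$ be a lattice on which $\Gamma$ acts faithfully and trivially modulo $q$. Let $M'$ be the module of maps $f\colon\Lambda\to M$ such that $f(\gamma a)=\gamma f(a)$ for all $\gamma\in\Gamma$ and $a\in\Lambda$. It is a product of copies of $M$ indexed by $\Lambda/\Gamma$, and $\Lambda$ acts on it by $(bf)(a)=f(ab)$.

An element outside $\Gamma$ permutes the factors nontrivially. For $b\in\Gamma$, we have $(bf)(a)=(aba^{-1})f(a)$. Hence $\Gamma$ acts faithfully and trivially modulo $q$.
\end{proof}

\begin{lem}\label{Lem linear}
Let $G$ be a finitely generated linear group over a field of characteristic zero. There is an odd prime $p$ such that $G$ is virtually $p$-neat.
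\end{lem}

\begin{proof}
The entries of the matrices of $G$ lie in a finitely generated integral domain of characteristic zero. By the embedding theorem of Lech and Cassels~\cite[Chapter~5]{Cas}, such a ring embeds in $\ZZ_p$ for infinitely many $p$. So we may assume that $G\subseteq\GL_d(\ZZ_p)$ with $p$ odd. The kernel of reduction modulo $p$ is then a $p$-neat subgroup of finite index.
\end{proof}

\subsection{Right-angled Artin groups and special groups}

A group is \emph{virtually compact special} if it has a finite index subgroup which is the fundamental group of a compact special cube complex in the sense of Haglund and Wise~\cite{HW}. An automorphism is \emph{pointwise inner} if it sends every element to a conjugate of itself. We need the following facts.

\begin{theo}[\cite{Min}]\label{Theo Minasyan}
Two nonconjugate elements of a right-angled Artin group have nonconjugate images in some finite quotient.
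\end{theo}

\begin{theo}[\cite{AMS}]\label{Theo AMS}
Every pointwise inner automorphism of a finitely generated subgroup of a right-angled Artin group is inner.
\end{theo}

For free groups, Theorem~\ref{Theo AMS} is due to Grossman~\cite{Gro}, and for right-angled Artin groups themselves to Minasyan~\cite{Min}.

\begin{theo}[\cite{HW}]\label{Theo HW}
A virtually compact special group has a finite index subgroup which is a virtual retract of a right-angled Artin group.
\end{theo}

\begin{theo}[\cite{Fio}]\label{Theo Fioravanti}
If $G$ is virtually compact special, then $\Out(G)$ has finite virtual cohomological dimension. In particular, it is virtually torsion-free.
\end{theo}

Theorems~\ref{Theo HW} and~\ref{Theo Fioravanti} are used only for case~$(2)$ of Theorem~\ref{Theo intro}.

\section{Equations in neat groups}\label{Section equations}

The following statement covers both equations and conditions on orbits.

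\begin{prop}\label{Prop identity}
Let $M$ and $M'$ be lattices and let $\pi\colon\Lambda\to\GL(M)$ be a homomorphism. Let $\Gamma$ be a subgroup of $\Lambda$ which acts trivially modulo $q$. Let $w$ be an equation over $\Lambda$ in $n$ variables, let $\lambda\colon\End(M)\to M'$ be an affine map, and set
$$Z=\{h\in\Gamma^n\mid\lambda(\pi(w(h)))=0\}.$$
\begin{enumerate}
\item For every $h\in\Gamma^n$, the set $\{k\in\ZZ\mid h^k\in Z\}$ is finite or equal to $\ZZ$.
\item For every finitely generated subgroup $H$ of $\Gamma$, the set $Z\cap H^n$ is negligible or equal to $H^n$.
\end{enumerate}
\end{prop}

\begin{proof}
$(1)$ By Lemma~\ref{Lem flow}, the map $k\mapsto\lambda(\pi(w(h^k)))$ extends to an analytic path in $M'$. Apply Lemma~\ref{Lem Strassmann}.

\medskip
\noindent$(2)$ For $j\geq1$, let $U_j=1+p^j\End(M)$. These are normal subgroups of $\GL(M)$, and $U_j/U_{j+1}$ is abelian of exponent dividing $p$. By induction on $j$, every finitely generated subgroup of $U_1/U_j$ is finite. Since $\End(M)$ is complete, $\pi|_H$ extends to a continuous homomorphism $\widehat H\to U_1$. Hence $h\mapsto\lambda(\pi(w(h)))$ extends to a continuous map $f\colon\widehat H^n\to M'$.

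Let $X=f^{-1}(0)$, which is a closed set containing the image of $Z\cap H^n$. Let $\mu$ be the Haar probability measure of $\widehat H^n$. We prove that
\begin{equation}\label{Eq dichotomy}
\mu(X)=0\quad\text{or}\quad X=\widehat H^n.
\end{equation}

Fix $s\in H^n$. For $z\in\widehat H^n$ and $t\in\widehat\ZZ$, the value $f(zs^t)$ depends only on the image of $t$ in $\ZZ_p$, and it is an analytic function of this image. This follows from Lemma~\ref{Lem flow} and from the density of $\ZZ$ in $\widehat\ZZ$. By Lemma~\ref{Lem Strassmann}, the set $\{t\in\widehat\ZZ\mid zs^t\in X\}$ is equal to $\widehat\ZZ$ or has measure zero.

Let $X_s\subseteq X$ be the closed set of points $z$ for which this set is equal to $\widehat\ZZ$. By Fubini's theorem and the invariance of $\mu$, we have
$$\mu(X)=\int_{\widehat H^n}\int_{\widehat\ZZ}\mathbf 1_X(zs^t)\,dt\,d\mu(z)=\mu(X_s).$$
Since $X_s$ is invariant under right multiplication by $s$, the sets $X$ and $Xs$ differ by a null set.

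Thus the function $\mathbf 1_X\in L^2(\widehat H^n)$ is invariant under a dense subgroup of right translations. It is therefore constant almost everywhere, so $\mu(X)\in\{0,1\}$. A closed set of full measure is the whole group. This proves~\eqref{Eq dichotomy}, and Assertion~$(2)$ follows.
\end{proof}

\begin{coro}\label{Coro identity}
Let $\Gamma$ be a normal $q$-neat subgroup of a group $\Lambda$. Then Assertions~$(a)$ and~$(b)$ of Theorem~\ref{Theo intro} hold for every equation over $\Lambda$.
\end{coro}

\begin{proof}
Apply Proposition~\ref{Prop identity} to the faithful action given by Lemma~\ref{Lem induction} and to the map $\lambda(u)=u-1$.
\end{proof}

\section{Automorphism groups}\label{Section Aut}

Let $G$ be a group and let $G_0$ be a normal subgroup of $G$. For $g\in G_0$, set
$$Y_g=\frac{g-1}{q}\in\QQ_p[G].$$
Let $R(G,G_0)$ be the $\ZZ_p$-subalgebra of $\QQ_p[G]$ generated by $G$ and by the elements $Y_g$ with $g\in G_0$. Its $p$-adic completion $\widehat R(G,G_0)$ is a lattice.

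Let $\pi\colon G\to\GL(M)$ be an action on a lattice such that $G_0$ acts trivially modulo $q$. Then the linear extension of $\pi$ sends each $Y_g$ into $\End(M)$. So $\pi$ extends to a homomorphism of $\ZZ_p$-algebras
\begin{equation}\label{Eq extension}
\widehat\pi\colon\widehat R(G,G_0)\longrightarrow\End(M).
\end{equation}

Let $\Aut(G,G_0;q)$ be the group of automorphisms of $G$ which preserve $G_0$ and act trivially on $G/G_0$ and on $H_1(G_0,\ZZ/q\ZZ)$. It acts on $R(G,G_0)$ by algebra automorphisms.

\begin{lem}\label{Lem key}
Let $R=R(G,G_0)$. The group $\Aut(G,G_0;q)$ acts trivially on $R/qR$.
\end{lem}

\begin{proof}
Let $\Phi\in\Aut(G,G_0;q)$. As $qR$ is a two-sided ideal, it suffices to check that $\Phi$ fixes the generators of $R$ modulo $qR$.

Let $g\in G$. There is $h\in G_0$ with $\Phi(g)=gh$, so that $\Phi(g)-g=q\,gY_h\in qR$.

For $g,h\in G_0$, we have
$$Y_{gh}=Y_g+Y_h+qY_gY_h.$$
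Hence $g\mapsto Y_g+qR$ is a homomorphism from $G_0$ to the additive group of $R/qR$. It factors through $H_1(G_0,\ZZ/q\ZZ)$, on which $\Phi$ acts trivially. Thus $\Phi(Y_g)=Y_{\Phi(g)}$ is congruent to $Y_g$ modulo $qR$.
\end{proof}

\begin{theo}\label{Theo Aut}
Let $G_0$ be a normal $q$-neat subgroup of a group $G$. Then $\Aut(G,G_0;q)$ is $q$-neat.

In particular, the automorphism group of a finitely generated virtually $q$-neat group is virtually $q$-neat.
\end{theo}

\begin{proof}
By Lemma~\ref{Lem key}, the group $\Aut(G,G_0;q)$ acts trivially modulo $q$ on the lattice $\widehat R(G,G_0)$. Let $\pi$ be the faithful action of $G$ given by Lemma~\ref{Lem induction}. The existence of the extension~\eqref{Eq extension} shows that the natural map $G\to\widehat R(G,G_0)$ is injective. This map is equivariant, so the action of $\Aut(G,G_0;q)$ is faithful.

If $G$ is finitely generated and virtually $q$-neat, we can choose $G_0$ characteristic and of finite index. The groups $G/G_0$ and $H_1(G_0,\ZZ/q\ZZ)$ are then finite. Hence $\Aut(G,G_0;q)$ is a normal subgroup of finite index of $\Aut(G)$.
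\end{proof}

Theorem~\ref{Theo Aut} can be applied repeatedly, and it also reaches many extensions.

\begin{coro}\label{Coro extensions}
Let $1\to K\to E\to Q\to1$ be an exact sequence, where $K$ is finitely generated and has trivial center. If $K$ and $Q$ are virtually $q$-neat, then so is $E$. If moreover $E$ is finitely generated, then so is $\Aut(E)$.
\end{coro}

\begin{proof}
The natural homomorphism $E\to\Aut(K)\times Q$ is injective. Apply Theorem~\ref{Theo Aut} to $K$, and then to $E$.
\end{proof}

For instance, the groups $F_N$ and $\ZZ$ embed in the level $q$ congruence subgroup of $\mathrm{SL}_2(\ZZ)$. So the conclusions of Theorem~\ref{Theo intro} also hold for the automorphism group of any semidirect product $F_N\rtimes F_r$, with $N\geq2$ and $r\geq1$.

\section{Outer automorphism groups and proof of Theorem~\ref{Theo intro}}\label{Section Out}

\subsection{The lattice of traces}

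Let $G_0$ be a characteristic subgroup of $G$. A \emph{trace} is a $\ZZ_p$-linear form $\tau\colon R(G,G_0)\to\ZZ_p$ such that $\tau(xy)=\tau(yx)$ for all $x,y$. The traces form a lattice, denoted by $T(G,G_0)$. The group $\Aut(G)$ acts on it by $\Phi\cdot\tau=\tau\circ\Phi^{-1}$. Inner automorphisms act trivially, so we get an action of $\Out(G)$.

\begin{lem}\label{Lem traces level}
The image of $\Aut(G,G_0;q)$ in $\Out(G)$ acts trivially modulo $q$ on $T(G,G_0)$.
\end{lem}

\begin{proof}
Let $\tau$ be a trace and let $\Phi\in\Aut(G,G_0;q)$. By Lemma~\ref{Lem key}, the trace $\Phi\cdot\tau-\tau$ takes its values in $q\ZZ_p$. Its quotient by $q$ is again a trace.
\end{proof}

Traces arise as follows. Let $\OO$ be the ring of integers of a finite extension of $\QQ_p$, and let $\rho\colon G\to\GL_d(\OO)$ be a representation which is trivial modulo $q$ on $G_0$. For every $\ZZ_p$-linear form $\ell\colon\OO\to\ZZ_p$, the function $\ell\circ\tr\circ\rho$ extends to a trace. In particular, an automorphism which acts trivially on $T(G,G_0)$ preserves the character of every such $\rho$.

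\subsection{Right-angled Artin groups}

\begin{lem}\label{Lem characters}
Let $A$ be a right-angled Artin group. Let $g_1,\ldots,g_s$ be pairwise nonconjugate elements of $A$, and let $c_1,\ldots,c_s$ be integers, not all zero. There exist a ring $\OO$ as above and a representation $\rho\colon A\to\GL_d(\OO)$, trivial modulo $q$, such that
$$\sum_{i=1}^sc_i\tr\rho(g_i)\neq0.$$
\end{lem}

\begin{proof}
By Theorem~\ref{Theo Minasyan}, the elements $g_i$ are pairwise nonconjugate in some finite quotient of $A$. The irreducible characters of a finite group span its class functions. So there is a representation $\sigma$ of $A$ with finite image, defined over a finite extension $L$ of $\QQ_p$, such that $\sum_ic_i\tr\sigma(g_i)\neq0$. Since its image is finite, we may assume that $\sigma$ takes values in $\GL_d(\OO)$, where $\OO$ is the ring of integers of $L$.

For every standard generator $v$ of $A$ and every $t\in L$, set
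$$\rho_t(v)=1+t(\sigma(v)-1).$$
If two generators commute, then so do these matrices. Thus $\rho_t$ defines a representation of $A$ whenever all the matrices $\rho_t(v)$ are invertible. This is the case for $t=1$, where $\rho_1=\sigma$. It is also the case for $t\in q\ZZ_p$, and then $\rho_t$ takes values in $\GL_d(\OO)$ and is trivial modulo $q$.

The function $t\mapsto\sum_ic_i\tr\rho_t(g_i)$ is rational, and it is defined and nonzero at $t=1$. It therefore has finitely many zeros, and we can take $\rho=\rho_t$ for some $t\in q\ZZ_p$.
\end{proof}

\begin{theo}\label{Theo RAAG}
Let $A$ be a right-angled Artin group. The kernel of the action of $\Out(A)$ on $H_1(A,\ZZ/q\ZZ)$ is $q$-neat.
\end{theo}

\begin{proof}
This kernel is the image of $\Aut(A,A;q)$. By Lemma~\ref{Lem traces level}, it suffices to show that $\Out(A)$ acts faithfully on $T(A,A)$.

Let $\Phi$ be an automorphism which acts trivially on $T(A,A)$, and let $g\in A$. We have $\tr\rho(\Phi(g))=\tr\rho(g)$ for every representation $\rho$ which is trivial modulo $q$. By Lemma~\ref{Lem characters}, the elements $\Phi(g)$ and $g$ are conjugate. So $\Phi$ is pointwise inner, and it is inner by Theorem~\ref{Theo AMS}.
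\end{proof}

\subsection{Virtually special groups}

The deformation used in Lemma~\ref{Lem characters} depends on the presentation of $A$, and automorphisms of a subgroup of $A$ need not extend to $A$. However, the lattice of traces of a virtually special group is intrinsic, and the characters which come from $A$ are enough to control the kernel of the action on it.

\begin{theo}\label{Theo special}
Let $G$ be virtually compact special. For every $q$, the group $\Out(G)$ is virtually $q$-neat.
\end{theo}

\begin{proof}
By Theorem~\ref{Theo HW}, some finite index subgroup of $G$ is a retract of a finite index subgroup of a right-angled Artin group $A$. Passing to a smaller subgroup and to its preimage under the retraction, we find a characteristic subgroup $G_0$ of finite index in $G$ which is a retract of a finite index subgroup $A_0$ of $A$. Let $e=[G:G_0]$ and $f=[A:A_0]$, and let $a_1=1,a_2,\ldots,a_e$ be representatives of $G/G_0$.

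Two elements of $G_0$ which are conjugate in $A_0$ are conjugate in $G_0$, as one sees by applying the retraction. Hence each conjugacy class of $A$ contains at most $f$ conjugacy classes of $G_0$.

\medskip
\noindent{\bf Claim.} \emph{Every element of the kernel of the action of $\Out(G)$ on $T(G,G_0)$ has finite order.}

\medskip
Let $\Phi\in\Aut(G)$ act trivially on $T(G,G_0)$. Let $\rho\colon A\to\GL_d(\OO)$ be trivial modulo $q$. Restrict $\rho$ to $G_0$ and induce it to $G$. Since $G_0$ is normal, the induced representation is trivial modulo $q$ on $G_0$, so $\Phi$ preserves its character. Thus, for all $g\in G_0$ and $k\in\ZZ$, we have
$$\sum_{i=1}^e\tr\rho\big(a_i\Phi^k(g)a_i^{-1}\big)=\sum_{i=1}^e\tr\rho\big(a_iga_i^{-1}\big).$$
This holds for every such $\rho$. By Lemma~\ref{Lem characters}, each conjugacy class of $A$ occurs equally often on the two sides. In particular, $\Phi^k(g)$ is conjugate in $A$ to one of the elements $a_iga_i^{-1}$.

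It follows that every orbit of $\Phi$ on the set of conjugacy classes of $G_0$ has at most $ef$ elements. So the restriction of $\Phi^{(ef)!}$ to $G_0$ is pointwise inner, hence inner by Theorem~\ref{Theo AMS}. After taking a further power, we see that some positive power of the outer class of $\Phi$ has a representative $\Psi$ which is the identity on $G_0$ and on $G/G_0$.

Write $\Psi(g)=z(g)g$. Then $z$ factors through a $1$-cocycle on $G/G_0$ with values in the center $Z(G_0)$ of $G_0$, and $\Psi^k(g)=z(g)^kg$ for every $k$. The group $H^1(G/G_0,Z(G_0))$ is annihilated by $e$. Hence $z^e$ is a coboundary, which means that $\Psi^e$ is the conjugation by an element of $Z(G_0)$. This proves the claim.

\medskip
By Theorem~\ref{Theo Fioravanti}, the image of $\Aut(G,G_0;q)$ in $\Out(G)$ contains a torsion-free subgroup of finite index in $\Out(G)$. This subgroup acts faithfully on $T(G,G_0)$ by the claim, and trivially modulo $q$ by Lemma~\ref{Lem traces level}.
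\end{proof}

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{Theo intro}]
By Corollary~\ref{Coro identity}, it suffices to find a $q$-neat normal subgroup of finite index in $\Lambda$, for some $q$.

In case~$(1)$, choose $q$ dividing $m$. The subgroup of level $m$ is contained in the subgroup of level $q$, so it is $q$-neat by Theorem~\ref{Theo RAAG}. In case~$(2)$, take the normal core of the subgroup given by Theorem~\ref{Theo special}. In case~$(3)$, combine Lemma~\ref{Lem linear} with Theorem~\ref{Theo Aut}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Coro roots}]
Let $\phi,\psi\in\Gamma$, $\alpha\in\Lambda$ and $k\neq0$ be such that $\alpha\phi^k\alpha^{-1}=\psi^k$. The equation $\alpha x_1\alpha^{-1}x_2^{-1}$ is satisfied by $(\phi^j,\psi^j)$ for every $j\in k\ZZ$. By Assertion~$(a)$, it is satisfied for $j=1$. Taking $\alpha=1$ gives~$(1)$, and taking $\psi=\phi$ gives~$(2)$.

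Let $H\subseteq\Gamma$ and let $w$ be a law of a finite index subgroup $H_0$ of $H$. To show that $w$ is a law of $H$, we may assume that $H$ is finitely generated. The closure of $H_0^n$ in $\widehat H^n$ is open, so the set of solutions of $w$ is not negligible. By Assertion~$(b)$, it is equal to $H^n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Coro random}]
By the theorems of Bestvina, Feighn and Handel~\cite{BFH1,BFH2,BFH3}, a subgroup of $\Out(F_N)$ is virtually abelian or contains a nonabelian free group. By Corollary~\ref{Coro roots}~$(3)$, the group $H$ is not virtually abelian. So it satisfies no law.

Let $w$ be a nontrivial element of $F(x_1,\ldots,x_n)$. Apply~\eqref{Eq dichotomy} to the faithful action given by Theorem~\ref{Theo RAAG} and to $\lambda(u)=u-1$. The set $X$ contains all the solutions of $w$ in $\widehat H^n$. It is not the whole group, since $w$ is not a law of $H$. Hence these solutions form a null set. There are countably many words $w$, and the result follows.
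\end{proof}

\section{Orbits and virtual retracts}\label{Section orbits}

We now prove a more precise form of Theorem~\ref{Theo orbits intro}.

\begin{theo}\label{Theo orbits}
Let $G$ be a finitely generated virtually $q$-neat group and let $K$ be a virtual retract of $G$. Let $S=K$. If $G=F_N$, we also allow $S$ to be the union of the conjugates of $K$. There exists a normal subgroup $\Gamma$ of finite index in $\Aut(G)$ such that the following hold for every $g\in G$.
\begin{enumerate}
\item For every $\Phi\in\Gamma$, the set $\{k\in\ZZ\mid\Phi^k(g)\in S\}$ is finite or equal to $\ZZ$.
\item For every finitely generated subgroup $H$ of $\Gamma$, the set $\{\Phi\in H\mid\Phi(g)\in S\}$ is negligible or equal to $H$.
\end{enumerate}
\end{theo}

\begin{proof}
Let $G_1$ be a finite index subgroup of $G$ with a retraction $r\colon G_1\to K$. In both cases, we write the condition $\Phi(g)\in S$ in terms of the sets of Proposition~\ref{Prop identity}, with $w=x_1$.

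\medskip
\noindent{\bf Case A.} Suppose that $S=K$.

\medskip
Let $G'$ be a $q$-neat normal subgroup of finite index in $G$, and let $\pi\colon G\to\GL(M)$ be the faithful action given by Lemma~\ref{Lem induction}. Choose a characteristic subgroup $G_0$ of finite index in $G$ which is contained in $G'\cap r^{-1}(G'\cap K)$. Let $\Gamma=\Aut(G,G_0;q)$.

Since $\Gamma$ acts trivially on $G/G_0$, it preserves $G_1$. If $g\notin G_1$, both sets in the statement are therefore empty. So assume that $g\in G_1$.

By Lemma~\ref{Lem key}, the group $\Gamma$ acts trivially modulo $q$ on the lattice $\widehat R=\widehat R(G_1,G_0)$. The two actions $\pi_1=\pi|_{G_1}$ and $\pi_2=\pi\circ r$ of $G_1$ are trivial modulo $q$ on $G_0$. By~\eqref{Eq extension}, they extend to $\widehat R$. Define a linear map
$$\lambda\colon\End(\widehat R)\to\End(M),\qquad\lambda(u)=(\widehat\pi_1-\widehat\pi_2)(u(g)).$$
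For $\Phi\in\Gamma$, we have $\lambda(\Phi)=\pi(\Phi(g))-\pi(r(\Phi(g)))$. As $\pi$ is faithful, this vanishes exactly when $\Phi(g)=r(\Phi(g))$, that is, when $\Phi(g)\in K$. Proposition~\ref{Prop identity} gives the result.

\medskip
\noindent{\bf Case B.} Suppose that $G=F_N$ and that $S$ is the union of the conjugates of $K$.

\medskip
Let $\Gamma$ be a normal subgroup of finite index in $\Aut(G)$ which preserves $G_1$ and acts trivially on $H_1(G_1,\ZZ/q\ZZ)$. Let $a_1,\ldots,a_e$ be representatives of $G_1\backslash G$, and set $g_i=a_iga_i^{-1}$. For $\Phi\in\Gamma$, the elements $\Phi(a_i)$ also represent $G_1\backslash G$. Hence $\Phi(g)\in S$ if and only if there is an index $i$ such that $g_i\in G_1$ and $\Phi(g_i)$ is conjugate in $G_1$ to an element of $K$.

Both dichotomies of the statement are preserved by finite unions. So we may fix an index $i$ with $g_i\in G_1$ and consider the corresponding condition alone.

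An element $x\in G_1$ is conjugate in $G_1$ into $K$ if and only if it is conjugate in $G_1$ to $r(x)$. The group $G_1$ is free of finite rank. By Lemma~\ref{Lem characters}, this happens exactly when $\tau(x)=\tau(r(x))$ for every $\tau\in T(G_1,G_1)$.

Let $\widehat R=\widehat R(G_1,G_1)$. Every trace extends to $\widehat R$, and the endomorphism $r$ of $G_1$ induces an endomorphism $\widehat r$ of $\widehat R$. The group $\Gamma$ acts trivially modulo $q$ on $\widehat R$ by Lemma~\ref{Lem key}. It remains to apply Proposition~\ref{Prop identity} to the linear map
$$\lambda\colon\End(\widehat R)\to\prod_{\tau\in T(G_1,G_1)}\ZZ_p,\qquad\lambda(u)=\Big(\tau\big(u(g_i)-\widehat r(u(g_i))\big)\Big)_\tau.$$
This completes the proof in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Theo orbits intro}]
By Lemma~\ref{Lem linear}, Theorem~\ref{Theo orbits} applies. Let $d$ be the index of $\Gamma$ in $\Aut(G)$, so that $\Phi^d\in\Gamma$. For every $j\in\{0,\ldots,d-1\}$, apply Theorem~\ref{Theo orbits}~$(1)$ to the automorphism $\Phi^d$ and to the element $\Phi^j(g)$. We see that the set of return times either contains $j+d\ZZ$ or meets it in a finite set.
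\end{proof}

\end{document}
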